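\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Kot}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\bks}{\backslash}
\newcommand{\der}{\mathrm{der}}
\newcommand{\simp}{\mathrm{sc}}
\newcommand{\Hol}{\mathrm{Hol}}
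\newcommand{\Lar}{\mathrm{Large}}

\begin{document}

\title{The Central Terms of Kottwitz's Formula for $\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a regular discrete series representation of $\GSp_4(\R)$.
Spallone showed that in level one the central terms of Kottwitz's stable trace
formula, evaluated at a pseudocoefficient of $\pi$, add up to the unipotent
part of Wakatsuki's formula for the multiplicity of $\pi$. We give a short
proof. For a split group, the volumes and cohomological constants attached to
a Levi subgroup multiply out to a product of zeta values. The central terms
then depend, up to a scalar, only on the root system, and the theorem follows
from a calculation in types $A_1$ and $C_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a congruence subgroup of a reductive $\Q$-group $G$, and let
$\pi$ be a discrete series representation of $G(\R)$. One would like a closed
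formula for the multiplicity of $\pi$ in $L^2(\Gamma\bks G(\R))$. Call $\pi$
regular if the finite-dimensional representation with the same infinitesimal
character has regular highest weight. For such $\pi$, Arthur \cite{Arthur}
computed the sum of the multiplicities over the $L$-packet of $\pi$. Kottwitz
rewrote Arthur's formula as a combination $\Kot$ of stable distributions on
endoscopic groups. Spallone \cite{Spallone} conjectured that the value of
$\Kot$ at a pseudocoefficient of $\pi$ is the multiplicity of $\pi$ itself,
and Peng \cite{Peng} has since proved a formula of this kind.

The evidence offered in \cite{Spallone} is an identity between parts of two
trace formulas, so it does not follow from the equality of their totals. Take
$G=\GSp_4$ and $\Gamma=G(\Z)$. The infinitesimal character of $\pi$ on
$\Sp_4(\R)$ is a pair of integers $l_1>l_2>0$. Put
\begin{equation*}
a=l_1+l_2,\qquad b=l_1-l_2,\qquad
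\eps=\begin{cases}-1&\text{if $\pi$ is holomorphic,}\\
+1&\text{if $\pi$ is large.}\end{cases}
\end{equation*}
Let $f_{\pi,\Gamma}$ be the product of a pseudocoefficient of $\pi$ and the
Haar probability measure on $G(\hat\Z)$. Let $\Kot(f_{\pi,\Gamma},\pm1)$ be the
sum of those terms of $\Kot(f_{\pi,\Gamma})$ which are indexed by central
elements.

This is to be compared with the central-unipotent part $H_1^\pi$ of Wakatsuki's
multiplicity formulas \cite{WakDim}, \cite{WakMult}. The element
$-1\in\Gamma$ acts on $\pi$ by $(-1)^{a+1}$. So for even $a$ the contributions
of $\gamma$ and $-\gamma$ cancel, and $H_1^\pi=0$. For odd $a$ and holomorphic
$\pi$, the quantity $H_1^\pi$ comes from Selberg's trace formula and is (see
\cite[\S18]{Spallone})
\begin{equation}\label{hol}
H_1^{\Hol}=\frac{ab(a^2-b^2)}{2^9\,3^3\,5}-\frac{ab}{288}+\frac{b}{48}.
\end{equation}
Wakatsuki obtains the multiplicity of a large representation by subtracting the
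holomorphic multiplicities from Arthur's formula for $\Sp_4$, whose packets have
two members of each kind. Accordingly, for odd $a$ and large $\pi$, the quantity
$H_1^\pi=H_1^{\Lar}$ is given by
\begin{equation}\label{large}
2H_1^{\Hol}+2H_1^{\Lar}=\text{the terms $\gamma=\pm1$ of Arthur's formula for
$\Sp_4(\Z)$.}
\end{equation}
We work out its value in Section \ref{Comparison}, because the expression
displayed for it in \cite{Spallone} contains a misprint.

\begin{thm}\label{main}
Let $\pi$ be any discrete series representation of $\GSp_4(\R)$. If $a$ is even
then $\Kot(f_{\pi,\Gamma},\pm1)=0$, and if $a$ is odd then
\begin{equation}\label{answer}
\Kot(f_{\pi,\Gamma},\pm1)=\frac{ab(a^2-b^2)}{2^9\,3^3\,5}-\frac{a-6}{48}
+\eps\,\frac{(a-6)(b-6)}{288}.
\end{equation}
For every regular $\pi$ we have $\Kot(f_{\pi,\Gamma},\pm1)=H_1^\pi$.
\end{thm}

The last assertion is Theorem 1 of \cite{Spallone}, and the proof there is the
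only earlier one we know. It finds the volumes in $\Kot$ from a general theorem
on Euler characteristics, proved with Shimura varieties. It finds the real
transfer by aligning explicit isomorphisms of tori and their duals. It then
evaluates the constants for eight Levi subgroups, four of $G$ and four of its
endoscopic group $H$.

We never evaluate these constants separately. Their product, in the combination
which occurs in $\Kot$, is a product of zeta values that can be read off from
the Weyl group and the rank (Proposition \ref{volume}). No Euler characteristics
or Shimura varieties are needed to see this. As a result the central terms are
multiplicative in the root system, and those of $H$ are obtained from those of
$\SL_2$. This explains the factor $(a-6)(b-6)$ in (\ref{answer}). The sign
$\eps$ needs no calculation with tori, since it is the value of a character of a
group of order two, and that character is trivial exactly when $\pi$ is generic.

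Several of the ideas are borrowed. The volume computation follows Gross
\cite{Gross}, whose method was applied to trace formulas by Gross and Pollack
\cite{GP} and by Ta\"\i bi \cite{Taibi}. The good behaviour of the product
$k(M)\tau(M)$ in Lemma \ref{ktau} is familiar from the work of Kottwitz and
Morel; see \cite[\S5.4]{Morel}. Genericity is used to determine the same sign in
\cite[\S4.2]{CR}. The values in Lemma \ref{values} are special cases of
\cite{SpalPhi}, but we derive them directly. We quote as standard the character
formula for the discrete series, Shelstad's character identities, the
fundamental lemma, and the formulas for Tamagawa numbers, for orders of finite
Chevalley groups, and for volumes of compact groups. Only definitions and the
expression (\ref{hol}) are taken from \cite{Spallone}.

Section \ref{prelim} fixes notation. Sections \ref{Transfer} and \ref{Phi} treat
the transfer and Arthur's $\Phi$-function. In Section \ref{Formula} we compute
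the central terms for any split cuspidal group. We specialize to $\GSp_4$ in
Section \ref{Case} and finish the proof in Section \ref{Comparison}. Section
\ref{Euler}, which is not used elsewhere, gives a brief proof of a corrected
form of Spallone's theorem on Euler characteristics.

\section{Preliminaries and Notation}\label{prelim}

Until Section \ref{Euler}, $G$ is $\GSp_4$, the letters $J$ and $M$ denote split
connected reductive groups over $\Z$, and Levi subgroups are standard.

Write $R_M$ and $\Omega_M$ for the root system and Weyl group of $M$, and $A_M$
for its connected center. Let $c(M)=\dim A_M$, let $r=r(M)$ be the rank of
$R_M$, and let $d_1(M),\dots,d_r(M)$ be the degrees of $\Omega_M$. Put
\begin{equation*}
q(M)=\tfrac12\bigl(|R_M^+|+r\bigr)=\tfrac12\sum_i d_i(M).
\end{equation*}
A maximal $\R$-torus $T\subseteq M$ is elliptic if $T/A_M$ is anisotropic, and
$M$ is cuspidal if it has such a torus. This happens exactly when $\Omega_M$
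contains $-1$ on the span of $R_M$, and then every $d_i(M)$ is even. Put
$K_M=M(\hat\Z)$, and let $e_{K_M}$ be its Haar probability measure, viewed on
$M(\Aff_f)$. A superscript $+$ on a Lie group denotes the identity component.

Test functions are viewed as measures. Characters of $A_M(\R)^+$ are fixed
throughout, and ``tempered'' means tempered up to a twist. A pseudocoefficient
$f_\pi$ of $\pi$ has trace $1$ on $\pi$ and trace $0$ on the other irreducible
tempered representations. The contragredient of $\pi$ has the same invariants
$(a,b,\eps)$, so it does not matter which of the two is used to define
$f_{\pi,\Gamma}=f_\pi e_{K_G}$. For a discrete series packet $\Pi$, write
$\Theta_\Pi$ for the sum of the characters of its members, $\omega_\Pi$ for
their central character, and $\mu_\Pi$ for their infinitesimal character on the
derived group.

\section{Transfer}\label{Transfer}

Decompose the standard representation of $\hat G=\GSp_4(\C)$ into two orthogonal
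symplectic planes, and let $s$ act on them by $1$ and $-1$. Its centralizer is
\begin{equation*}
\hat H=\{(g_1,g_2)\in\GL_2(\C)^2\mid \det g_1=\det g_2\},
\end{equation*}
the dual of $H=(\GL_2\times\GL_2)/\{(t,t^{-1})\}$. The elliptic endoscopic
groups for $G$ are $G$ and $H$. The outer automorphism group $\Out(H,s)$ has
order $2$, and is generated by the exchange of the two planes.

We use the Whittaker normalization of transfer factors \cite[\S5.3]{KS}, for a
pinning of $G$ over $\Z$ and the standard character of $\Aff/\Q$. These local
factors satisfy the product formula \cite[\S6.4]{LS}. At the finite places, the
fundamental lemma \cite{Hales} says that $e_{K_H}$ is a transfer of $e_{K_G}$.

At the real place we have Shelstad's theorem (\cite{Shelstad}, in particular
Theorem 11.5; see also the introduction of \cite{AK}). If a tempered parameter
$\varphi_H$ for $H$ gives the parameter $\varphi$ for $G$, then
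\begin{equation}\label{shelstad}
\Theta_{\Pi(\varphi_H)}(f_\infty^H)=\sum_{\pi'\in\Pi(\varphi)}
\langle\pi',s\rangle\tr\pi'(f_\infty).
\end{equation}
Here $\pi'\mapsto\langle\pi',\cdot\rangle$ is an injection of $\Pi(\varphi)$
into the characters of $\pi_0(C_\varphi/Z(\hat G))$, where $C_\varphi$ is the
centralizer of $\varphi$. It takes the generic member to the trivial character.
In a discrete series packet of $G(\R)$ the generic member is the large one
\cite{Vogan}.

\begin{prop}\label{transfer}
There are exactly two discrete series packets $\Pi$ of $H(\R)$ with
$\Theta_\Pi(f_\pi^H)\ne0$. The values of $\mu_\Pi$ on the two simple coroots are
$(a,b)$ for one and $(b,a)$ for the other. Both have
$\Theta_\Pi(f_\pi^H)=\eps$ and $\omega_\Pi(-1,1)=(-1)^{a+1}$.
\end{prop}

\begin{proof}
The weights of the standard representation of $\hat G$ take the values
$\pm a/2$, $\pm b/2$ on $(l_1,l_2)$. So the parameter $\varphi$ of $\pi$ is
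$(\varphi_a,\varphi_b):W_\R\to\hat H\subset\hat G$, where $\varphi_m$ is induced
from the character $z\mapsto|z|^t(z/|z|)^m$ of $\C^\times$, for a fixed
$t\in\C$. The representations $\varphi_a$ and $\varphi_b$ are irreducible and
inequivalent. Hence the parameters for $H$ which give $\varphi$ are
$(\varphi_a,\varphi_b)$ and $(\varphi_b,\varphi_a)$. For all others,
(\ref{shelstad}) vanishes at $f_\pi$.

For either of these two, Schur's lemma shows that the centralizer modulo
$Z(\hat G)$ is $\{1,s\}$. Thus $\langle\pi,s\rangle$ is $1$ if $\pi$ is generic
and $-1$ otherwise. Finally, $\varphi_m$ corresponds to the discrete series of
$\GL_2(\R)$ of weight $m+1$, which gives $\mu_\Pi$ and $\omega_\Pi$.
\end{proof}

\section{Arthur's $\Phi$-Function}\label{Phi}

Let $J$ be cuspidal, let $M$ be a cuspidal Levi subgroup, and let $T$ be an
elliptic maximal torus of $M$. Write $R$ and $\Omega$ for the roots and Weyl
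group of $T$ in $J$. Let $\Pi$ be a discrete series packet of $J(\R)$, and put
$\mu=\mu_\Pi$. The function $\Phi_M(\cdot,\Theta_\Pi)$ is the continuous
extension to $T(\R)$ of $|D_M^J|^{1/2}\Theta_\Pi$, where
$D^J_M(\gamma)=\det(1-\Ad\gamma;\Lie J/\Lie M)$. We need only the numbers
\begin{equation*}
\phi_M(\mu)=(-1)^{q(J)}\Phi_M(1,\Theta_\Pi).
\end{equation*}

\subsection{The Character Formula}

We recall Harish-Chandra's formula in its stable form; see \cite{Herb},
\cite[\S4]{Arthur} or \cite[\S\S3--4]{GKM}. Let $S\subseteq R$ be the set of
real roots, which are the roots orthogonal to $R_M$. Choose any positive system
in $R$, and let $\sgn(\nu)$ be the sign of
$\prod_{\alpha>0}\langle\nu,\alpha^\vee\rangle$. Let $X=x+y$ be small and
regular, with $x\in\Lie(A_M\cap J_{\der})(\R)$ and
$y\in\Lie(T\cap M_{\der})(\R)$. Then
\begin{equation}\label{character}
(-1)^{q(J)}\Theta_\Pi(\exp X)=
\frac{\sum_{\nu\in\Omega\mu}\sgn(\nu)\,\ol c_S(x,\nu)\,e^{\nu(X)}}
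{\prod_{\alpha>0}\bigl(e^{\alpha(X)/2}-e^{-\alpha(X)/2}\bigr)}.
\end{equation}
The integers $\ol c_S(x,\nu)$ depend only on the $S$-chamber of $x$ and on the
values of $\nu$ on the coroots of $S$. They are characterized by four rules.
\begin{enumerate}
\item $\ol c_\emptyset=1$.
\item $\ol c_S(wx,w\nu)=\ol c_S(x,\nu)$ for $w$ in the Weyl group of $S$.
\item $\ol c_S(x,\nu)=0$ if $\nu$ is positive somewhere on the chamber of $x$.
\item If $\alpha\in S$ defines a wall of the chamber of $x$, then
\begin{equation*}
\ol c_S(x,\nu)+\ol c_S(x,s_\alpha\nu)=2\,\ol c_{S\cap\alpha^\perp}(x,\nu),
\end{equation*}
where on the right $x$ and $\nu$ are projected to the wall.
\end{enumerate}
By uniqueness, $\ol c_S$ is multiplicative in $S$. For $S=\{\pm\alpha\}$ and
$\alpha(x)>0$, it equals $2$ if $\langle\nu,\alpha^\vee\rangle<0$ and $0$
otherwise.

Take $x$ so that no root outside $R_M$ vanishes on it, and take a positive system
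containing the roots with $\alpha(x)>0$. These roots are permuted by complex
conjugation, and the real ones are positive on $X$. So their factors in the
denominator of (\ref{character}) have positive product, namely
$|D^J_M(\exp X)|^{1/2}$. The remaining factors form the Weyl denominator of $M$.
Since $\ol c_S(x,\nu)$ is constant on $\Omega_M$-orbits of $\nu$, we may let $X$
tend to $0$ along a ray and apply Weyl's dimension formula. This gives
\begin{equation}\label{phi}
\phi_M(\mu)=\sum_{\substack{\nu\in\Omega\mu\\ \text{$M$-dominant}}}
\sgn(\nu)\,\ol c_S(x,\nu)\prod_{\beta\in R_M^+}
\frac{\langle\nu,\beta^\vee\rangle}{\langle\rho_M,\beta^\vee\rangle},
\end{equation}
where $\rho_M$ is the half-sum of $R_M^+$. In particular $\phi_M(\mu)$ depends
only on $(R,R_M,\mu)$, and is multiplicative in these data.

\subsection{Types $A_1$ and $C_2$}

In type $C_2$ we take the positive roots to be $e_1\pm e_2$, $2e_1$, $2e_2$.

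\begin{lemma}\label{values}
In type $A_1$, with $\langle\mu,\alpha^\vee\rangle=m>0$, the values of
$\phi_M(\mu)$ for $M=J$ and for the split torus are $m$ and $-2$. In type $C_2$,
with $\mu=(l_1,l_2)$, the values for $M=J$, for the two intermediate Levi
subgroups, and for the split torus are
\begin{equation*}
\frac{ab(a^2-b^2)}{24},\qquad 2b,\qquad 2(a-b),\qquad -8.
\end{equation*}
\end{lemma}

\begin{proof}
Type $A_1$ is immediate from (\ref{phi}). So is the case $M=J$ of type $C_2$,
which gives $ab\,l_1l_2/6$.

For an intermediate $M$ we have $S=\{\pm\alpha\}$ and $R_M=\{\pm\beta\}$, with
$(\alpha,\beta)$ equal to $(2e_1,2e_2)$ or $(e_1+e_2,e_1-e_2)$. Take $x$ on the
ray through $\alpha^\vee$. In the coordinates
$(\langle\nu,\alpha^\vee\rangle,\langle\nu,\beta^\vee\rangle)$ the group $\Omega$
acts by signed permutations, and $\mu=(u,v)$ is $(l_1,l_2)$ or $(a,b)$. Only
$\nu=(-u,v)$ and $\nu=(-v,u)$ contribute, with signs $-1$ and $+1$. Hence
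$\phi_M(\mu)=2(u-v)$.

For the split torus take $x_1>x_2>0$, and write $\ol c(\nu)$ for
$\ol c_R(x,\nu)$. By rule (3) it vanishes unless $\nu_1<0$ and $\nu_1+\nu_2<0$.
For the three $\nu$ which satisfy these inequalities, rule (4) reads
\begin{equation*}
\ol c(\nu_1,\nu_2)+\ol c(\nu_2,\nu_1)=4=\ol c(\nu_1,\nu_2)+\ol c(\nu_1,-\nu_2).
\end{equation*}
We find in turn $\ol c(-l_1,l_2)=4$, $\ol c(-l_1,-l_2)=0$ and
$\ol c(-l_2,-l_1)=4$. The first and third weights are reflections of $\mu$, so
$\phi_M(\mu)=-8$.
\end{proof}

\section{Kottwitz's Formula}\label{Formula}

\subsection{The Formula}

We recall the definitions from \cite[\S5]{Spallone}; see also
\cite[\S5.4]{Morel}. Let $M$ be cuspidal, with elliptic maximal torus $T$, and
let $T_{\simp}$ be the preimage of $T$ in the simply connected cover of
$M_{\der}$. Write $k(M)$ for the order of the image of $H^1(\R,T_{\simp})$ in
$H^1(\R,T)$, and $\tau(M)$ for the Tamagawa number.

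Factor the Tamagawa measure as $dm_\infty\,dm_f$. Give $A_M(\R)^+$ the usual
measure $\prod d\chi_i/\chi_i$, where the $\chi_i$ are a basis of the characters
of $M$. Let $\ol M$ be the real inner form which is anisotropic modulo $A_M$,
transport $dm_\infty$ to it, and put
\begin{equation*}
\ol v(M)=(-1)^{q(M)}\vol\bigl(\ol M(\R)/A_M(\R)^+\bigr).
\end{equation*}
If $M$ is a Levi subgroup of $J$, let $n^J_M=[N_J(M)(\Q):M(\Q)]$. This is the
index of $\Omega_M$ in the stabilizer of $R_M$ in $\Omega_J$.

Kottwitz's distribution for $G$ is
\begin{equation}\label{kottwitz}
\Kot(f)=ST^G(f)+\iota(G,H)\,ST^H(f^H),\qquad
\iota(G,H)=\frac{\tau(G)}{\tau(H)\,|\Out(H,s)|}.
\end{equation}
For $f=f_\infty f^\infty$, the term of $ST^J(f)$ indexed by a central element
$z\in J(\Q)$ is
\begin{equation}\label{ST}
ST^J(f,z)=\sum_M\frac{(-1)^{c(M)-c(J)}}{k(J)\,n_M^J}\,
\frac{k(M)\tau(M)f^\infty_M(z)}{\ol v(M)}
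\sum_\Pi\Phi_M(z^{-1},\Theta_\Pi)\,\Theta_\Pi(f_\infty).
\end{equation}
Here $M$ runs over the conjugacy classes of cuspidal Levi subgroups, $\Pi$ runs
over the discrete series packets of $J(\R)$, and $f^\infty_M\,dm_f$ is the
constant term of $f^\infty$ along a parabolic subgroup $MN$.

\medskip
\noindent{\bf Remark:} The conventions of \cite{Spallone} differ from these by
three signs. There the character inside $\Phi_M$ is multiplied by $(-1)^{q(J)}$,
and the pseudocoefficient by $(-1)^{q(G)}$. Also the real transfer factor is the
negative of ours, since it gives the holomorphic representation the coefficient
$+1$. As $q(G)=3$ and $q(H)=2$, each term of (\ref{kottwitz}) changes sign
twice. So $\Kot(f_{\pi,\Gamma},\pm1)$ is the same, term by term, in both papers.

\subsection{Volumes}

Let $M$ be cuspidal, with elliptic maximal torus $T$. We abbreviate $r(M)$,
$c(M)$ and $d_i(M)$ to $r$, $c$ and $d_i$.

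\begin{lemma}\label{ktau}
We have $k(M)\tau(M)=2^{r-c}\,|\pi_0(T(\R))|$.
\end{lemma}

\begin{proof}
Let $Y=X_*(T)$, let $Q=X_*(T_{\simp})$ be the coroot lattice, and let
$Y'=Y\cap\Q Q$. Complex conjugation $\sigma$ acts on $Y'$ by $-1$. Since $M$ is
split, $\sigma$ acts on $Y$ through $\Omega_M$, and hence trivially on $Y/Q$.
Thus $\ker(1+\sigma)=Y'$ and $(1-\sigma)Y\subseteq Q$. The Tate--Nakayama
isomorphism identifies $H^1(\R,T)$ with $Y'/(1-\sigma)Y$, and the image of
$H^1(\R,T_{\simp})$ with $Q/(1-\sigma)Y$.

For a split group, the formula for Tamagawa numbers \cite{K88} reads
$\tau(M)=|\pi_0(Z(\hat M))|$. This is $[Y':Q]$, because $X^*(Z(\hat M))=Y/Q$.
Therefore $k(M)\tau(M)=|H^1(\R,T)|$.

Now write $T$ as a product of $u$ copies of $\Gm$, $v$ circles, and $w$ copies
of $\mathrm{Res}_{\C/\R}\Gm$. Then $|H^1(\R,T)|=2^v$ and $|\pi_0(T(\R))|=2^u$,
while $r=v+w$ and $c=u+w$.
\end{proof}

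\begin{prop}\label{volume}
We have
\begin{equation*}
\frac{k(M)\tau(M)}{\ol v(M)\vol(K_M)}=2^{-c}\prod_{i=1}^r\zeta(1-d_i).
\end{equation*}
\end{prop}

\begin{proof}
Let $\eta$ and $\eta'$ generate the invariant forms of top degree on $M$ and on
$M_{\der}$, over $\Z$. We may take $dm_\infty=|\eta|_\infty$ and
$dm_f=\prod_p(1-p^{-1})^{-c}|\eta|_p$. The $|\eta|_p$-volume of $M(\Z_p)$ is
\begin{equation*}
p^{-\dim M}|M(\mathbb F_p)|=(1-p^{-1})^c\prod_i(1-p^{-d_i}),
\end{equation*}
by the order formula for Chevalley groups \cite[\S9]{Steinberg}. So
$\vol(K_M)=\prod_i\zeta(d_i)^{-1}$.

The groups $\ol M_{\der}(\R)$ and $\ol M_{\mathrm{ad}}(\R)$ are compact, hence
connected. It follows that $\ol M(\R)$ is generated by $\ol M_{\der}(\R)$ and the
center, and that
\begin{equation}\label{product}
\ol M(\R)^+=\ol M_{\der}(\R)\times A_M(\R)^+.
\end{equation}
Embed $T$ in $\ol M$. Then $T(\R)$ contains the center, so it meets every
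component of $\ol M(\R)$. It meets (\ref{product}) in the connected group
$(T\cap\ol M_{\der})(\R)\times A_M(\R)^+$. Hence
$\pi_0(\ol M(\R))=\pi_0(T(\R))$.

The $\chi_i$ define a smooth surjection $M\to\Gm^c$ over $\Z$ with kernel
$M_{\der}$. So on (\ref{product}) the measure $|\eta|_\infty$ is the product of
$|\eta'|_\infty$ and $\prod d\chi_i/\chi_i$. Macdonald's formula
(\cite{Macdonald}; in this form, \cite[\S7]{Gross}) states that the compact group
$\ol M_{\der}(\R)$ has $|\eta'|_\infty$-volume $\prod_i(2\pi)^{d_i}/(d_i-1)!$.
Since $q(M)=\sum d_i/2$ and the $d_i$ are even, the functional equation of
$\zeta$ gives
\begin{align*}
\ol v(M)\vol(K_M)&=|\pi_0(T(\R))|\prod_{i=1}^r
\frac{(-1)^{d_i/2}(2\pi)^{d_i}}{(d_i-1)!\,\zeta(d_i)}\\
&=|\pi_0(T(\R))|\prod_{i=1}^r\frac{2}{\zeta(1-d_i)}.
\end{align*}
Now apply Lemma \ref{ktau}.
\end{proof}

\subsection{Central Terms in Level One}

\begin{defn}
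For $J$ cuspidal with root system $R$, put
\begin{equation*}
P_R(\mu)=\sum_M\frac{\phi_M(\mu)}{n^J_M}\,\zeta(0)^{r(J)-r(M)}
\prod_i\zeta(1-d_i(M)),
\end{equation*}
with $M$ as in {\rm(\ref{ST})}.
\end{defn}

Both the index set and the summands depend only on $(R,\mu)$, and they are
compatible with products. Hence
\begin{equation}\label{mult}
P_{R\times R'}(\mu,\mu')=P_R(\mu)P_{R'}(\mu').
\end{equation}

\begin{prop}\label{central}
Let $z\in J(\Q)$ be central. Then $ST^J(f_\infty e_{K_J},z)$ vanishes unless
$z\in K_J$, in which case it equals
\begin{equation*}
\frac{(-1)^{q(J)}}{2^{c(J)}k(J)}\sum_\Pi\omega_\Pi(z)^{-1}P_R(\mu_\Pi)\,
\Theta_\Pi(f_\infty).
\end{equation*}
\end{prop}

\begin{proof}
The constant term of $e_{K_J}$ at $z$ is
$\vol\{n\in N(\Aff_f)\mid nz\in K_J\}/\vol(K_J)$, for measures with
$\vol(K_J)=\vol(K_M)\vol(N(\hat\Z))$. This is $\vol(K_M)^{-1}$ if $z\in K_J$ and
$0$ otherwise. Also
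$\Phi_M(z^{-1},\Theta_\Pi)=(-1)^{q(J)}\omega_\Pi(z)^{-1}\phi_M(\mu_\Pi)$.
Substitute these and Proposition \ref{volume} into (\ref{ST}), and use
$\zeta(0)=-\frac12$ and $c(M)-c(J)=r(J)-r(M)$.
\end{proof}

\section{The Case $\Gamma=\GSp_4(\Z)$}\label{Case}

The degrees are $2$ in type $A_1$ and $2,4$ in type $C_2$. In both types every
Levi subgroup is cuspidal. In the order of Lemma \ref{values}, the numbers
$n_M^J$ are $1,2$ and $1,2,2,8$. Since $\zeta(-1)=-\frac1{12}$ and
$\zeta(-3)=\frac1{120}$, that lemma gives
\begin{align}
P_{A_1}(m)&=\zeta(-1)\,m-\zeta(0)=-\frac{m-6}{12},\label{A1}\\
P_{C_2}(l_1,l_2)&=\zeta(-1)\zeta(-3)\frac{ab(a^2-b^2)}{24}
+\zeta(0)\zeta(-1)\,a-\zeta(0)^2\label{C2}\\
&=-\frac{ab(a^2-b^2)}{2^8\,3^3\,5}+\frac{a-6}{24}.\notag
\end{align}

The groups $G$ and $H$ have types $C_2$ and $A_1\times A_1$, with $q(G)=3$ and
$q(H)=2$. Both have $r=2$ and $c=1$. The real points of their elliptic tori are
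\begin{equation*}
\{(z_1,z_2)\in(\C^\times)^2\mid |z_1|=|z_2|\}\qquad\text{and}\qquad
(\C^\times)^2/\R^\times,
\end{equation*}
which are connected. So $k(G)\tau(G)=k(H)\tau(H)=2$ by Lemma \ref{ktau}. As
$Z(\hat G)$ is connected we have $\tau(G)=1$, and therefore
\begin{equation*}
\frac{1}{2k(G)}=\frac{\iota(G,H)}{2k(H)}=\frac14 .
\end{equation*}

The center of each group is $\Gm$, so only $z=\pm1$ contribute. Every packet
which occurs has central character $(-1)^{a+1}$ at $z=-1$. Propositions
\ref{transfer} and \ref{central}, with (\ref{mult}), now yield
\begin{equation}\label{final}
\Kot(f_{\pi,\Gamma},\pm1)=\frac{1+(-1)^{a+1}}{4}
\Bigl(-P_{C_2}(l_1,l_2)+\eps\,\kappa\,P_{A_1}(a)P_{A_1}(b)\Bigr),
\end{equation}
\end{document}
``````latex
% Complete text. It replaces the unfinished draft above, which gave
% iota(G,H)/(2k(H)) as 1/4 in Section 6; the correct value is 1/8.
\documentclass{amsart}
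\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Kot}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\bks}{\backslash}
\newcommand{\der}{\mathrm{der}}
\newcommand{\simp}{\mathrm{sc}}
\newcommand{\Hol}{\mathrm{Hol}}
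\newcommand{\Lar}{\mathrm{Large}}

\begin{document}

\title{The Central Terms of Kottwitz's Formula for $\GSp_4$}

\begin{abstract}
Let $\pi$ be a regular discrete series representation of $\GSp_4(\R)$.
Spallone showed that in level one the central terms of Kottwitz's stable trace
formula, evaluated at a pseudocoefficient of $\pi$, add up to the unipotent
part of Wakatsuki's formula for the multiplicity of $\pi$. We give a short
proof. For a split group, the volumes and cohomological constants attached to
a Levi subgroup multiply out to a product of zeta values. The central terms
then depend, up to a scalar, only on the root system, and the theorem follows
from a calculation in types $A_1$ and $C_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a congruence subgroup of a reductive $\Q$-group $G$, and let
$\pi$ be a discrete series representation of $G(\R)$. One would like a closed
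formula for the multiplicity of $\pi$ in $L^2(\Gamma\bks G(\R))$. Call $\pi$
regular if the finite-dimensional representation with the same infinitesimal
character has regular highest weight. For such $\pi$, Arthur \cite{Arthur}
computed the sum of the multiplicities over the $L$-packet of $\pi$. Kottwitz
rewrote Arthur's formula as a combination $\Kot$ of stable distributions on
endoscopic groups. Spallone \cite{Spallone} conjectured that the value of
$\Kot$ at a pseudocoefficient of $\pi$ is the multiplicity of $\pi$ itself,
and Peng \cite{Peng} has since proved a formula of this kind.

The evidence offered in \cite{Spallone} is an identity between parts of two
trace formulas, rather than between their totals. Take $G=\GSp_4$ and
$\Gamma=G(\Z)$. The infinitesimal character of $\pi$ on $\Sp_4(\R)$ is a pair
of integers $l_1>l_2>0$. Put
\begin{equation*}
a=l_1+l_2,\qquad b=l_1-l_2,\qquad
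\eps=\begin{cases}-1&\text{if $\pi$ is holomorphic,}\\
+1&\text{if $\pi$ is large.}\end{cases}
\end{equation*}
Let $f_{\pi,\Gamma}$ be the product of a pseudocoefficient of $\pi$ and the
Haar probability measure on $G(\hat{\Z})$. Let $\Kot(f_{\pi,\Gamma},\pm1)$ be
the sum of those terms of $\Kot(f_{\pi,\Gamma})$ which are indexed by central
elements.

This is to be compared with the central-unipotent part $H_1^\pi$ of Wakatsuki's
multiplicity formulas \cite{WakDim}, \cite{WakMult}. The element
$-1\in\Gamma$ acts on $\pi$ by $(-1)^{a+1}$. So for even $a$ the contributions
of $\gamma$ and $-\gamma$ cancel, and $H_1^\pi=0$. For odd $a$ and holomorphic
$\pi$, the quantity $H_1^\pi$ comes from Selberg's trace formula and is (see
\cite[\S18]{Spallone})
\begin{equation}\label{hol}
H_1^{\Hol}=\frac{ab(a^2-b^2)}{2^9\,3^3\,5}-\frac{ab}{288}+\frac{b}{48}.
\end{equation}
Wakatsuki obtains the multiplicity of a large representation by subtracting the
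holomorphic multiplicities from Arthur's formula for $\Sp_4$, whose packets have
two members of each kind. Accordingly, for odd $a$ and large $\pi$, the quantity
$H_1^\pi=H_1^{\Lar}$ is given by
\begin{equation}\label{large}
2H_1^{\Hol}+2H_1^{\Lar}=\text{the terms $\gamma=\pm1$ of Arthur's formula for
$\Sp_4(\Z)$.}
\end{equation}
We work out its value from (\ref{large}) in Section \ref{Comparison}, because
the expression displayed for it in \cite{Spallone} contains a misprint.

\begin{thm}\label{main}
Let $\pi$ be any discrete series representation of $\GSp_4(\R)$. If $a$ is even
then $\Kot(f_{\pi,\Gamma},\pm1)=0$, and if $a$ is odd then
\begin{equation}\label{answer}
\Kot(f_{\pi,\Gamma},\pm1)=\frac{ab(a^2-b^2)}{2^9\,3^3\,5}-\frac{a-6}{48}
+\eps\,\frac{(a-6)(b-6)}{288}.
\end{equation}
For every regular $\pi$ we have $\Kot(f_{\pi,\Gamma},\pm1)=H_1^\pi$.
\end{thm}

The last assertion is Theorem 1 of \cite{Spallone}, and the proof there is the
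only earlier one we know. It finds the volumes in $\Kot$ from a general theorem
on Euler characteristics, proved with Shimura varieties. It finds the real
transfer by aligning explicit isomorphisms of tori and their duals. It then
evaluates the constants for eight Levi subgroups, four of $G$ and four of its
endoscopic group $H$.

We do not evaluate these constants one Levi subgroup at a time. The combination
of them which occurs in $\Kot$ is a product of zeta values that can be read off
from the Weyl group and the rank (Proposition \ref{volume}). No Euler
characteristics or Shimura varieties are needed to see this. As a result the
central terms are multiplicative in the root system, and those of $H$ are
obtained from those of $\SL_2$. This explains the factor $(a-6)(b-6)$ in
(\ref{answer}). The sign $\eps$ needs no calculation with tori, since it is the
value of a character of a group of order two, and that character is trivial
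exactly when $\pi$ is generic.

Several of the ideas are borrowed. The volume computation follows Gross
\cite{Gross}, whose method was applied to trace formulas by Gross and Pollack
\cite{GP} and by Ta\"{\i}bi \cite{Taibi}. The good behaviour of the product
$k(M)\tau(M)$ in Lemma \ref{ktau} is familiar from the work of Kottwitz and
Morel; see \cite[\S5.4]{Morel}. Genericity is used to determine the same sign in
\cite[\S4.2]{CR}. The values in Lemma \ref{values} are special cases of
\cite{SpalPhi}, but we derive them directly. We quote as standard the character
formula for the discrete series, Shelstad's character identities, the
fundamental lemma, and the formulas for Tamagawa numbers, for orders of finite
Chevalley groups, and for volumes of compact groups. Only definitions and the
expression (\ref{hol}) are taken from \cite{Spallone}.

Section \ref{prelim} fixes notation. Sections \ref{Transfer} and \ref{Phi} treat
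the transfer and Arthur's $\Phi$-function. In Section \ref{Formula} we compute
the central terms for any split cuspidal group. We specialize to $\GSp_4$ in
Section \ref{Case} and finish the proof in Section \ref{Comparison}. Section
\ref{Euler}, which is not used elsewhere, gives a brief proof of a corrected
form of Spallone's theorem on Euler characteristics.

\section{Preliminaries and Notation}\label{prelim}

Until Section \ref{Euler}, $G$ is $\GSp_4$, the letters $J$ and $M$ denote split
connected reductive groups over $\Z$, and Levi subgroups are standard.

Write $R_M$ and $\Omega_M$ for the root system and Weyl group of $M$, and $A_M$
for its connected center. Let $c(M)=\dim A_M$, let $r=r(M)$ be the rank of
$R_M$, and let $d_1(M),\dots,d_r(M)$ be the degrees of $\Omega_M$. Put
\begin{equation*}
q(M)=\tfrac12\bigl(|R_M^+|+r\bigr)=\tfrac12\sum_i d_i(M).
\end{equation*}
A maximal $\R$-torus $T\subseteq M$ is elliptic if $T/A_M$ is anisotropic, and
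$M$ is cuspidal if it has such a torus. This happens exactly when $\Omega_M$
contains $-1$ on the span of $R_M$, and then every $d_i(M)$ is even. Put
$K_M=M(\hat{\Z})$, and let $e_{K_M}$ be its Haar probability measure, viewed on
$M(\Aff_f)$. A superscript $+$ on a Lie group denotes the identity component.

Test functions are viewed as measures. Characters of $A_M(\R)^+$ are fixed
throughout, and ``tempered'' means tempered up to a twist. A pseudocoefficient
$f_\pi$ of $\pi$ has trace $1$ on $\pi$ and trace $0$ on the other irreducible
tempered representations. The contragredient of $\pi$ has the same invariants
$(a,b,\eps)$, so it does not matter which of the two is used to define
$f_{\pi,\Gamma}=f_\pi e_{K_G}$. For a discrete series packet $\Pi$, write
$\Theta_\Pi$ for the sum of the characters of its members, $\omega_\Pi$ for
their central character, and $\mu_\Pi$ for their infinitesimal character on the
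derived group.

\section{Transfer}\label{Transfer}

Decompose the standard representation of $\hat G=\GSp_4(\C)$ into two orthogonal
symplectic planes, and let $s$ act on them by $1$ and $-1$. Its centralizer is
\begin{equation*}
\hat H=\{(g_1,g_2)\in\GL_2(\C)^2\mid \det g_1=\det g_2\},
\end{equation*}
the dual of $H=(\GL_2\times\GL_2)/\{(t,t^{-1})\}$. The elliptic endoscopic
groups for $G$ are $G$ and $H$. The outer automorphism group $\Out(H,s)$ has
order $2$, and is generated by the exchange of the two planes.

We use the Whittaker normalization of transfer factors \cite[\S5.3]{KS}, for a
pinning of $G$ over $\Z$ and the standard character of $\Aff/\Q$. These local
factors satisfy the product formula \cite[\S6.4]{LS}. At the finite places, the
fundamental lemma \cite{Hales} says that $e_{K_H}$ is a transfer of $e_{K_G}$.

At the real place we have Shelstad's theorem (\cite{Shelstad}, in particular
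Theorem 11.5; see also the introduction of \cite{AK}). If a tempered parameter
$\varphi_H$ for $H$ gives the parameter $\varphi$ for $G$, then
\begin{equation}\label{shelstad}
\Theta_{\Pi(\varphi_H)}(f_\infty^H)=\sum_{\pi'\in\Pi(\varphi)}
\langle\pi',s\rangle\tr\pi'(f_\infty).
\end{equation}
Here $\pi'\mapsto\langle\pi',\cdot\rangle$ is an injection of $\Pi(\varphi)$
into the characters of $\pi_0(C_\varphi/Z(\hat G))$, where $C_\varphi$ is the
centralizer of $\varphi$. It takes the generic member to the trivial character.
In a discrete series packet of $G(\R)$ the generic member is the large one
\cite{Vogan}.

\begin{prop}\label{transfer}
There are exactly two discrete series packets $\Pi$ of $H(\R)$ with
$\Theta_\Pi(f_\pi^H)\ne0$. The values of $\mu_\Pi$ on the two simple coroots are
$(a,b)$ for one and $(b,a)$ for the other. Both have
$\Theta_\Pi(f_\pi^H)=\eps$ and $\omega_\Pi(-1,1)=(-1)^{a+1}$.
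\end{prop}

\begin{proof}
The weights of the standard representation of $\hat G$ take the values
$\pm a/2$, $\pm b/2$ on $(l_1,l_2)$. So the parameter $\varphi$ of $\pi$ is
$(\varphi_a,\varphi_b):W_{\R}\to\hat H\subset\hat G$, where $\varphi_m$ is
induced from the character $z\mapsto|z|^t(z/|z|)^m$ of $\C^\times$, for a fixed
$t\in\C$. The representations $\varphi_a$ and $\varphi_b$ are irreducible and
inequivalent. Hence the parameters for $H$ which give $\varphi$ are
$(\varphi_a,\varphi_b)$ and $(\varphi_b,\varphi_a)$. For all others,
(\ref{shelstad}) vanishes at $f_\pi$.

For either of these two, Schur's lemma shows that the centralizer modulo
$Z(\hat G)$ is $\{1,s\}$. Thus $\langle\pi,s\rangle$ is $1$ if $\pi$ is generic
and $-1$ otherwise. Finally, $\varphi_m$ corresponds to the discrete series of
$\GL_2(\R)$ of weight $m+1$, which gives $\mu_\Pi$ and $\omega_\Pi$.
\end{proof}

\section{Arthur's $\Phi$-Function}\label{Phi}

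Let $J$ be cuspidal, let $M$ be a cuspidal Levi subgroup, and let $T$ be an
elliptic maximal torus of $M$. Write $R$ and $\Omega$ for the roots and Weyl
group of $T$ in $J$. Let $\Pi$ be a discrete series packet of $J(\R)$, and put
$\mu=\mu_\Pi$. The function $\Phi_M(\cdot,\Theta_\Pi)$ is the continuous
extension to $T(\R)$ of $|D_M^J|^{1/2}\Theta_\Pi$, where
$D^J_M(\gamma)=\det(1-\Ad\gamma;\Lie J/\Lie M)$. We need only the numbers
\begin{equation*}
\phi_M(\mu)=(-1)^{q(J)}\Phi_M(1,\Theta_\Pi).
\end{equation*}

\subsection{The Character Formula}

We recall Harish-Chandra's formula in its stable form; see \cite{Herb},
\cite[\S4]{Arthur} or \cite[\S\S3--4]{GKM}. Let $S\subseteq R$ be the set of
real roots, which are the roots orthogonal to $R_M$. Choose any positive system
in $R$, and let $\sgn(\nu)$ be the sign of
$\prod_{\alpha>0}\langle\nu,\alpha^\vee\rangle$. Let $X=x+y$ be small and
regular, with $x\in\Lie(A_M\cap J_{\der})(\R)$ and
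$y\in\Lie(T\cap M_{\der})(\R)$. Then
\begin{equation}\label{character}
(-1)^{q(J)}\Theta_\Pi(\exp X)=
\frac{\sum_{\nu\in\Omega\mu}\sgn(\nu)\,\ol c_S(x,\nu)\,e^{\nu(X)}}
{\prod_{\alpha>0}\bigl(e^{\alpha(X)/2}-e^{-\alpha(X)/2}\bigr)}.
\end{equation}
The integers $\ol c_S(x,\nu)$ depend only on the $S$-chamber of $x$ and on the
values of $\nu$ on the coroots of $S$. They are characterized by four rules.
\begin{enumerate}
\item $\ol c_\emptyset=1$.
\item $\ol c_S(wx,w\nu)=\ol c_S(x,\nu)$ for $w$ in the Weyl group of $S$.
\item $\ol c_S(x,\nu)=0$ if $\nu$ is positive somewhere on the chamber of $x$.
\item If $\alpha\in S$ defines a wall of the chamber of $x$, then
\begin{equation*}
\ol c_S(x,\nu)+\ol c_S(x,s_\alpha\nu)=2\,\ol c_{S\cap\alpha^\perp}(x,\nu),
\end{equation*}
where on the right $x$ and $\nu$ are projected to the wall.
\end{enumerate}
By uniqueness, $\ol c_S$ is multiplicative in $S$. For $S=\{\pm\alpha\}$ and
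$\alpha(x)>0$, it equals $2$ if $\langle\nu,\alpha^\vee\rangle<0$ and $0$
otherwise.

Take $x$ so that no root outside $R_M$ vanishes on it, and take a positive system
containing the roots with $\alpha(x)>0$. These roots are permuted by complex
conjugation, and the real ones are positive on $X$. So their factors in the
denominator of (\ref{character}) have positive product, namely
$|D^J_M(\exp X)|^{1/2}$. The remaining factors form the Weyl denominator of $M$.
Since $\ol c_S(x,\nu)$ is constant on $\Omega_M$-orbits of $\nu$, we may let $X$
tend to $0$ along a ray and apply Weyl's dimension formula. This gives
\begin{equation}\label{phi}
\phi_M(\mu)=\sum_{\substack{\nu\in\Omega\mu\\ \text{$M$-dominant}}}
\sgn(\nu)\,\ol c_S(x,\nu)\prod_{\beta\in R_M^+}
\frac{\langle\nu,\beta^\vee\rangle}{\langle\rho_M,\beta^\vee\rangle},
\end{equation}
where $\rho_M$ is the half-sum of $R_M^+$. In particular $\phi_M(\mu)$ depends
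only on $(R,R_M,\mu)$, and is multiplicative in these data.

\subsection{Types $A_1$ and $C_2$}

In type $C_2$ we take the positive roots to be $e_1\pm e_2$, $2e_1$, $2e_2$.

\begin{lemma}\label{values}
In type $A_1$, with $\langle\mu,\alpha^\vee\rangle=m>0$, the values of
$\phi_M(\mu)$ for $M=J$ and for the split torus are $m$ and $-2$. In type $C_2$,
with $\mu=(l_1,l_2)$, the values for $M=J$, for the two intermediate Levi
subgroups, and for the split torus are
\begin{equation*}
\frac{ab(a^2-b^2)}{24},\qquad 2b,\qquad 2(a-b),\qquad -8.
\end{equation*}
\end{lemma}

\begin{proof}
Type $A_1$ is immediate from (\ref{phi}). So is the case $M=J$ of type $C_2$,
which gives $ab\,l_1l_2/6$.

For an intermediate $M$ we have $S=\{\pm\alpha\}$ and $R_M=\{\pm\beta\}$, with
$(\alpha,\beta)$ equal to $(2e_1,2e_2)$ or $(e_1+e_2,e_1-e_2)$. Take $x$ on the
ray through $\alpha^\vee$. In the coordinates
$(\langle\nu,\alpha^\vee\rangle,\langle\nu,\beta^\vee\rangle)$ the group $\Omega$
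acts by signed permutations, and $\mu=(u,v)$ is $(l_1,l_2)$ or $(a,b)$. Only
$\nu=(-u,v)$ and $\nu=(-v,u)$ contribute, with signs $-1$ and $+1$. Hence
$\phi_M(\mu)=2(u-v)$.

For the split torus take $x_1>x_2>0$, and write $\ol c(\nu)$ for
$\ol c_R(x,\nu)$. By rule (3) it vanishes unless $\nu_1<0$ and $\nu_1+\nu_2<0$.
For the three $\nu$ which satisfy these inequalities, rule (4) reads
\begin{equation*}
\ol c(\nu_1,\nu_2)+\ol c(\nu_2,\nu_1)=4=\ol c(\nu_1,\nu_2)+\ol c(\nu_1,-\nu_2).
\end{equation*}
We find in turn $\ol c(-l_1,l_2)=4$, $\ol c(-l_1,-l_2)=0$ and
$\ol c(-l_2,-l_1)=4$. The first and third weights are reflections of $\mu$, so
$\phi_M(\mu)=-8$.
\end{proof}

\section{Kottwitz's Formula}\label{Formula}

\subsection{The Formula}

We recall the definitions from \cite[\S5]{Spallone}; see also
\cite[\S5.4]{Morel}. Let $M$ be cuspidal, with elliptic maximal torus $T$, and
let $T_{\simp}$ be the preimage of $T$ in the simply connected cover of
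$M_{\der}$. Write $k(M)$ for the order of the image of $H^1(\R,T_{\simp})$ in
$H^1(\R,T)$, and $\tau(M)$ for the Tamagawa number.

Factor the Tamagawa measure as $dm_\infty\,dm_f$. Give $A_M(\R)^+$ the usual
measure $\prod d\chi_i/\chi_i$, where the $\chi_i$ are a basis of the characters
of $M$. Let $\ol M$ be the real inner form which is anisotropic modulo $A_M$,
transport $dm_\infty$ to it, and put
\begin{equation*}
\ol v(M)=(-1)^{q(M)}\vol\bigl(\ol M(\R)/A_M(\R)^+\bigr).
\end{equation*}
If $M$ is a Levi subgroup of $J$, let $n^J_M=[N_J(M)(\Q):M(\Q)]$. This is the
index of $\Omega_M$ in the stabilizer of $R_M$ in $\Omega_J$.

Kottwitz's distribution for $G$ is
\begin{equation}\label{kottwitz}
\Kot(f)=ST^G(f)+\iota(G,H)\,ST^H(f^H),\qquad
\iota(G,H)=\frac{\tau(G)}{\tau(H)\,|\Out(H,s)|}.
\end{equation}
For $f=f_\infty f^\infty$, the term of $ST^J(f)$ indexed by a central element
$z\in J(\Q)$ is
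\begin{equation}\label{ST}
ST^J(f,z)=\sum_M\frac{(-1)^{c(M)-c(J)}}{k(J)\,n_M^J}\,
\frac{k(M)\tau(M)f^\infty_M(z)}{\ol v(M)}
\sum_\Pi\Phi_M(z^{-1},\Theta_\Pi)\,\Theta_\Pi(f_\infty).
\end{equation}
Here $M$ runs over the conjugacy classes of cuspidal Levi subgroups, $\Pi$ runs
over the discrete series packets of $J(\R)$, and $f^\infty_M\,dm_f$ is the
constant term of $f^\infty$ along a parabolic subgroup $MN$.

\medskip
\noindent{\bf Remark:} The conventions of \cite{Spallone} differ from these by
three signs. There the character inside $\Phi_M$ is multiplied by $(-1)^{q(J)}$,
and the pseudocoefficient by $(-1)^{q(G)}$. Also the real transfer factor is the
negative of ours, since it gives the holomorphic representation the coefficient
$+1$. As $q(G)=3$ and $q(H)=2$, each term of (\ref{kottwitz}) changes sign
twice. So $\Kot(f_{\pi,\Gamma},\pm1)$ is the same, term by term, in both papers.

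\subsection{Volumes}

Let $M$ be cuspidal, with elliptic maximal torus $T$. We abbreviate $r(M)$,
$c(M)$ and $d_i(M)$ to $r$, $c$ and $d_i$.

\begin{lemma}\label{ktau}
We have $k(M)\tau(M)=2^{r-c}\,|\pi_0(T(\R))|$.
\end{lemma}

\begin{proof}
Let $Y=X_*(T)$, let $Q=X_*(T_{\simp})$ be the coroot lattice, and let $Y'$ be
the saturation of $Q$ in $Y$. Complex conjugation $\sigma$ acts on $Y'$ by $-1$.
Since $M$ is split, $\sigma$ acts on $Y$ through $\Omega_M$, and hence trivially
on $Y/Q$. Thus $\ker(1+\sigma)=Y'$ and $(1-\sigma)Y\subseteq Q$. The
Tate--Nakayama isomorphism identifies $H^1(\R,T)$ with $Y'/(1-\sigma)Y$, and the
image of $H^1(\R,T_{\simp})$ with $Q/(1-\sigma)Y$.

For a split group, the formula for Tamagawa numbers \cite{K88} reads
$\tau(M)=|\pi_0(Z(\hat M))|$. This is $[Y':Q]$, because $X^*(Z(\hat M))=Y/Q$.
Therefore $k(M)\tau(M)=|H^1(\R,T)|$.

Now write $T$ as a product of $u$ copies of $\Gm$, $v$ circles, and $w$ copies
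of $\mathrm{Res}_{\C/\R}\Gm$. Then $|H^1(\R,T)|=2^v$ and $|\pi_0(T(\R))|=2^u$,
while $r=v+w$ and $c=u+w$.
\end{proof}

\begin{prop}\label{volume}
We have
\begin{equation*}
\frac{k(M)\tau(M)}{\ol v(M)\vol(K_M)}=2^{-c}\prod_{i=1}^r\zeta(1-d_i).
\end{equation*}
\end{prop}

\begin{proof}
Let $\eta$ and $\eta'$ generate the invariant forms of top degree on $M$ and on
$M_{\der}$, over $\Z$. We may take $dm_\infty=|\eta|_\infty$ and
$dm_f=\prod_p(1-p^{-1})^{-c}|\eta|_p$. The $|\eta|_p$-volume of $M(\Z_p)$ is
\begin{equation*}
p^{-\dim M}|M(\mathbb F_p)|=(1-p^{-1})^c\prod_i(1-p^{-d_i}),
\end{equation*}
by the order formula for Chevalley groups \cite[\S9]{Steinberg}. So
$\vol(K_M)=\prod_i\zeta(d_i)^{-1}$.

The groups $\ol M_{\der}(\R)$ and $\ol M_{\mathrm{ad}}(\R)$ are compact, hence
connected. It follows that $\ol M(\R)$ is generated by $\ol M_{\der}(\R)$ and the
center, and that
\begin{equation}\label{product}
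\ol M(\R)^+=\ol M_{\der}(\R)\times A_M(\R)^+.
\end{equation}
Embed $T$ in $\ol M$. Then $T(\R)$ contains the center, so it meets every
component of $\ol M(\R)$. It meets (\ref{product}) in the connected group
$(T\cap\ol M_{\der})(\R)\times A_M(\R)^+$. Hence
$\pi_0(\ol M(\R))=\pi_0(T(\R))$.

The $\chi_i$ define a smooth surjection $M\to\Gm^c$ over $\Z$ with kernel
$M_{\der}$. So on (\ref{product}) the measure $|\eta|_\infty$ is the product of
$|\eta'|_\infty$ and $\prod d\chi_i/\chi_i$. Macdonald's formula
(\cite{Macdonald}; in this form, \cite[\S7]{Gross}) states that the compact group
$\ol M_{\der}(\R)$ has $|\eta'|_\infty$-volume $\prod_i(2\pi)^{d_i}/(d_i-1)!$.
Since $q(M)=\sum d_i/2$ and the $d_i$ are even, the functional equation of
$\zeta$ gives
\begin{align*}
\ol v(M)\vol(K_M)&=|\pi_0(T(\R))|\prod_{i=1}^r
\frac{(-1)^{d_i/2}(2\pi)^{d_i}}{(d_i-1)!\,\zeta(d_i)}\\
&=|\pi_0(T(\R))|\prod_{i=1}^r\frac{2}{\zeta(1-d_i)}.
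\end{align*}
Now apply Lemma \ref{ktau}.
\end{proof}

\subsection{Central Terms in Level One}

\begin{defn}
For $J$ cuspidal with root system $R$, put
\begin{equation*}
P_R(\mu)=\sum_M\frac{\phi_M(\mu)}{n^J_M}\,\zeta(0)^{r(J)-r(M)}
\prod_i\zeta(1-d_i(M)),
\end{equation*}
with $M$ as in {\rm(\ref{ST})}.
\end{defn}

Both the index set and the summands depend only on $(R,\mu)$, and they are
compatible with products. Hence
\begin{equation}\label{mult}
P_{R\times R'}(\mu,\mu')=P_R(\mu)P_{R'}(\mu').
\end{equation}

\begin{prop}\label{central}
Let $z\in J(\Q)$ be central. Then $ST^J(f_\infty e_{K_J},z)$ vanishes unless
$z\in K_J$, in which case it equals
\begin{equation*}
\frac{(-1)^{q(J)}}{2^{c(J)}k(J)}\sum_\Pi\omega_\Pi(z)^{-1}P_R(\mu_\Pi)\,
\Theta_\Pi(f_\infty).
\end{equation*}
\end{prop}

\begin{proof}
The constant term of $e_{K_J}$ at $z$ is
$\vol\{n\in N(\Aff_f)\mid nz\in K_J\}/\vol(K_J)$, for measures with
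$\vol(K_J)=\vol(K_M)\vol(N(\hat{\Z}))$. This is $\vol(K_M)^{-1}$ if $z\in K_J$
and $0$ otherwise. Also
$\Phi_M(z^{-1},\Theta_\Pi)=(-1)^{q(J)}\omega_\Pi(z)^{-1}\phi_M(\mu_\Pi)$.
Substitute these and Proposition \ref{volume} into (\ref{ST}), and use
$\zeta(0)=-\frac12$ and $c(M)-c(J)=r(J)-r(M)$.
\end{proof}

\section{The Case $\Gamma=\GSp_4(\Z)$}\label{Case}

The degrees are $2$ in type $A_1$ and $2,4$ in type $C_2$. In both types every
Levi subgroup is cuspidal. In the order of Lemma \ref{values}, the numbers
$n_M^J$ are $1,2$ and $1,2,2,8$. Since $\zeta(-1)=-\frac1{12}$ and
$\zeta(-3)=\frac1{120}$, that lemma gives
\begin{align}
P_{A_1}(m)&=\zeta(-1)\,m-\zeta(0)=-\frac{m-6}{12},\label{A1}\\
P_{C_2}(l_1,l_2)&=\zeta(-1)\zeta(-3)\frac{ab(a^2-b^2)}{24}
+\zeta(0)\zeta(-1)\,a-\zeta(0)^2\label{C2}\\
&=-\frac{ab(a^2-b^2)}{2^8\,3^3\,5}+\frac{a-6}{24}.\notag
\end{align}

The groups $G$ and $H$ have types $C_2$ and $A_1\times A_1$, with $q(G)=3$ and
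$q(H)=2$. Both have $r=2$ and $c=1$. The real points of their elliptic tori are
\begin{equation*}
\{(z_1,z_2)\in(\C^\times)^2 : |z_1|=|z_2|\}\qquad\text{and}\qquad
(\C^\times)^2/\R^\times,
\end{equation*}
which are connected. So $k(G)\tau(G)=k(H)\tau(H)=2$ by Lemma \ref{ktau}. As
$Z(\hat G)$ is connected we have $\tau(G)=1$, and therefore
\begin{equation*}
\frac{1}{2k(G)}=\frac14,\qquad
\frac{\iota(G,H)}{2k(H)}=\frac{1}{4\,k(H)\tau(H)}=\frac18 .
\end{equation*}

The center of each group is $\Gm$, so only $z=\pm1$ contribute. One packet
occurs for $G$. By Proposition \ref{transfer} two occur for $H$, and by
(\ref{mult}) their contributions are equal. All three have central character
$(-1)^{a+1}$ at $z=-1$. Proposition \ref{central} now yields
\begin{equation}\label{final}
\Kot(f_{\pi,\Gamma},\pm1)=\frac{1+(-1)^{a+1}}{4}
\Bigl(-P_{C_2}(l_1,l_2)+\eps\,P_{A_1}(a)P_{A_1}(b)\Bigr).
\end{equation}
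This vanishes for even $a$. For odd $a$ it is (\ref{answer}), by (\ref{A1}) and
(\ref{C2}).

\section{Comparison}\label{Comparison}

It remains to identify (\ref{answer}) with $H_1^\pi$ for odd $a$. When
$\eps=-1$, its last two terms add up to
\begin{equation*}
-\frac{(a-6)\,b}{288}=-\frac{ab}{288}+\frac{b}{48},
\end{equation*}
so (\ref{answer}) is (\ref{hol}).

For $\eps=1$ we evaluate (\ref{large}). In Arthur's formula
\cite[Theorem 6.1, Corollary 6.2]{Arthur} for $J=\Sp_4$, each of $\gamma=\pm1$
contributes
\begin{equation}\label{arthur}
(-1)^{q(J)}\sum_M\frac{(-1)^{c(M)}}{n^J_M}\,
\frac{d(M)\tau(M)}{\ol v(M)\vol(K_M)}\,\phi_M(l_1,l_2),
\end{equation}
where $d(M)$ is the size of a discrete series packet of $M(\R)$. The Levi
subgroups are $\Sp_4$, $\SL_2\times\Gm$, $\GL_2$ and $\Gm^2$, with
$d(M)=4,2,1,1$. Each has $\tau(M)=1$, and their elliptic tori have $2,1,0,0$
circle factors. So $k(M)=d(M)$, by the proof of Lemma \ref{ktau}. Proposition
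\ref{volume} then shows that (\ref{arthur}) equals $-P_{C_2}(l_1,l_2)$, whence
\begin{equation*}
H_1^{\Hol}+H_1^{\Lar}=-P_{C_2}(l_1,l_2).
\end{equation*}
The values of (\ref{final}) at $\eps=-1$ and $\eps=1$ have the same sum. The
first is $H_1^{\Hol}$, so the second is $H_1^{\Lar}$. The proof of Theorem
\ref{main} is complete. \qed

\medskip
\noindent{\bf Remark:} Written out,
\begin{equation*}
H_1^{\Lar}=\frac{ab(a^2-b^2)}{2^9\,3^3\,5}+\frac{ab}{288}-\frac{a}{24}
-\frac{b}{48}+\frac14 .
\end{equation*}
In \cite[\S18]{Spallone} the linear part is displayed as $-b/24$. That is a
misprint: the value of $\Kot(f_{\pi,\Gamma},\pm1)$ obtained there for large
$\pi$ is the difference of equations (17.1) and (17.2) of that paper, and this
difference is the expression above.

\section{Euler Characteristics}\label{Euler}

We have not used Theorem 2 of \cite{Spallone}, but it too has a short proof once
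its statement is corrected. Let $G$ now be any connected reductive $\Q$-group,
and $A_G$ the maximal $\Q$-split torus in its center. Assume that $G/A_G$ has an
anisotropic maximal torus over $\R$, and that the simply connected cover
$\rho:G_{\simp}\to G_{\der}$ has no compact factors. For a compact open subgroup
$K\subset G(\Aff_f)$, the quantity to be computed is
\begin{equation*}
\chi_K(G)=\frac{d(G)\tau(G)}{\ol v(G)\vol(K)},
\end{equation*}
where the sign in $\ol v(G)$ is $(-1)^{q(G)}$, with $2q(G)$ the dimension of the
symmetric space of $G_{\der}(\R)$. (This is the sign used in \cite{Spallone}
when $G_{\R}$ is quasi-split. In general the two differ by the sign
$(-1)^{q(G)-q(G^*)}$, with $G^*$ the quasi-split inner form.)

Let $G(\R)_+$ be the preimage of $G_{\mathrm{ad}}(\R)^+$. Put
$G(\Q)_+=G(\Q)\cap G(\R)_+$ and $\Gamma=G(\Q)_+\cap K$, and let $\Gamma^{\simp}$
be the preimage of $\Gamma$ in $G_{\simp}(\Q)$. Write $\chi$ for the rational
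Euler characteristic of a group. We use Harder's Gauss--Bonnet theorem
\cite{Harder}, normalized as in \cite[\S6]{Arthur} and \cite[\S7]{GKM}:
\begin{equation}\label{harder}
\chi(\Gamma)=d(G)\,\ol v(G)^{-1}\vol\bigl(\Gamma A_G(\R)^+\bks G(\R)\bigr).
\end{equation}

\begin{prop}
We have
\begin{equation*}
\chi_K(G)=\frac{|(\ker\rho)(\Q)|\;[G(\Aff_f):G(\Q)_+K]}
{[G(\R):G(\R)_+]\;[\Gamma:\rho(\Gamma^{\simp})]}\;\chi(\Gamma^{\simp}).
\end{equation*}
\end{prop}

\begin{proof}
By strong approximation, $U=G(\Q)_+K$ equals
$G(\Q)_+\,\rho(G_{\simp}(\Aff_f))\,K$. The middle factor contains all
commutators, so $U$ is a subgroup of $G(\Aff_f)$. By real approximation,
$G(\Q)\bks G(\Aff)=G(\Q)_+\bks(G(\R)_+\times G(\Aff_f))$. This is a disjoint
union of $[G(\Aff_f):U]$ right translates of
\begin{equation*}
G(\Q)_+\bks(G(\R)_+\times U)=\Gamma\bks(G(\R)_+\times K).
\end{equation*}
Hence
$\tau(G)=[G(\Aff_f):U]\vol(K)\vol(\Gamma A_G(\R)^+\bks G(\R)_+)$, and
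(\ref{harder}) gives
\begin{equation*}
\chi_K(G)=\frac{[G(\Aff_f):U]}{[G(\R):G(\R)_+]}\,\chi(\Gamma).
\end{equation*}
Finally, $[\Gamma:\rho(\Gamma^{\simp})]\,\chi(\Gamma)$ and
$|(\ker\rho)(\Q)|\,\chi(\Gamma^{\simp})$ are both equal to
$\chi(\rho(\Gamma^{\simp}))$.
\end{proof}

\noindent{\bf Remark:} For semisimple $G$, the formula in \cite{Spallone} has an
index in $\Gamma$ in the numerator rather than the denominator. To see that a
correction is needed, take $G=\PGL_2$ and enlarge the level $K_0(p)$ by its
Atkin--Lehner element. This halves $\chi_K(G)$, but doubles the expression
printed there. The index is $1$ in the examples of that paper, so they are not
affected.

\end{document}
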